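\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}{\operatorname{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\RN}{$\Lambda$-Reissner--Nordstr\"om manifold}

\title[Charged extensions from a linear inequality]{Electrically charged extensions of minimal spheres from a linear first order inequality}
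\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalizing a construction of Mantoulidis and Schoen, Cabrera Pacheco, Cederbaum, Gehring, and Pe\~nuela Diaz realized large classes of metrics on $\Sn$ as horizons of electrically charged manifolds that satisfy the Dominant Energy Condition, are exactly $\Lambda$-Reissner--Nordstr\"om near infinity, and have any mass above the Penrose bound. Their proof builds a collar, bends the model end, and joins the two by a mollified bridge.

We give a short proof of the full theorem that needs no bending, no bridge, and no mass estimate along the collar. The extension is given by one formula, for which the energy condition is a linear first order inequality for a function of one variable. We solve this inequality explicitly.
\end{abstract}

\maketitle

\section{Introduction and Results}

The Riemannian Penrose Inequality \cite{HI,Bray} bounds the mass of an asymptotically Euclidean $3$-manifold $M$ of non-negative scalar curvature from below by $\sqrt{\abs{\partial M}/16\pi}$ when $\partial M$ is an outermost minimal surface. Only the Schwarzschild manifolds attain the bound. Nevertheless, Mantoulidis and Schoen \cite{MS} showed that it can be approached while $\partial M$ carries any fixed metric on $\mathbb{S}^2$ for which $-\triangle+K$ is a positive operator. Versions of their result were found in higher dimensions \cite{CM}, with a negative cosmological constant \cite{CCM}, and with electric charge \cite{ACC}. Cabrera Pacheco, Cederbaum, Gehring, and Pe\~nuela Diaz \cite[Theorem~5.1]{CCGP} treated these three features together, and it is their theorem that we prove anew.

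Let $g_*$ be the unit round metric on $\Sn$ and $\omega_n$ its volume. For a metric $g$ on $\Sn$ with scalar curvature $\scal(g)$, let $\lambda(g)$ be the first eigenvalue of
\[
L_g\coloneqq-\triangle_g+\tfrac12\scal(g).
\]
The remaining terminology is recalled in Section~\ref{sec:prelims}.

\begin{maintheorem}[Existence of Extensions \cite{CCGP}]
Let $n\geq2$ and let $g_o$ be a smooth metric on $\Sn$ of volume $\omega_nr_o^n$ that falls under one of these cases:
\begin{enumerate}
\item $\lambda(g_o)>0$ and $(\Sn,g_o)$ is conformal to $(\Sn,g_*)$;
\item $n=2$ and the Gaussian curvature satisfies $K(g_o)>-\tau$ for some $\tau>0$;
\item $2\leq n\leq3$ and $\scal(g_o)>0$;
\item $n>3$, $\scal(g_o)>0$, and $g_o$ has pointwise $1/4$-pinched sectional curvature.
\end{enumerate}
Then there is $\kappa\geq0$, with $0<\kappa<\lambda(g_o)$ in Case~(1), $\kappa\leq\tau$ in Case~(2), and $0<2\kappa<\scal(g_o)$ in Cases~(3) and~(4), for which the following is true. Suppose that $\Lambda\leq0$ and $q,m\in\R$ satisfy
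\begin{equation}\tag{C}\label{eq:C}
\begin{cases}
n(n-1)q^2r_o^{-2n}<2(\kappa-\Lambda)&\text{in Cases (1), (3), (4),}\\
q^2r_o^{-4}<-(\kappa+\Lambda)&\text{in Case (2),}
\end{cases}
\end{equation}
and
\[
m>m_o\coloneqq\frac{r_o^{n-1}}{2}\left(1+\frac{q^2}{r_o^{2(n-1)}}-\frac{2\Lambda r_o^2}{n(n+1)}\right).
\]
Then there is an electrically charged Riemannian manifold $(M^{n+1},\gamma,E,\Lambda)$, complete up to its boundary, such that
\begin{enumerate}[label=(\roman*)]
\item $\scal(\gamma)\geq2\Lambda+n(n-1)\abs{E}_\gamma^2$ on $M$,
\item $\partial M$ is minimal, strictly outward minimizing, and isometric to $(\Sn,g_o)$,
\item the \RN\ with parameters $m,q,\Lambda$ is sub-extremal, and the complement of a compact subset of $M$ is isometric, together with its electric field, to the region $(r_C,\infty)\times\Sn$ of that manifold for some $r_C>r_+$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{CCGP} follows the scheme of \cite{MS}. A path from $g_o$ to a round metric is turned into a collar, and the Hawking mass at the end of the collar is estimated. The model end is bent so that the energy condition becomes strict on an annulus. Finally, a bridge is inserted and mollified. For metrics $ds^2+f(s)^2g_*$ the energy condition is a nonlinear second order inequality for $f$, which makes the last two steps delicate. This way of attaching the end is also used in \cite{ChM1,ChM2} and in the recent papers \cite{ChH,MW}. Li and Mantoulidis \cite{LM} extended the result of \cite{MS} to much more general horizons when $q=\Lambda=0$. Miao and Xie \cite{MX} gave a different, parabolic construction for $n=2$, $K(g_o)>0$, and $q=\Lambda=0$, which yields scalar flat extensions rather than exact model ends.

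Our proof uses the volume radius $r$ as a coordinate on all of $M$. Let $\mu(r)$ be the expression defining $m_o$, with $r$ in place of $r_o$, so that $\mu(r_o)=m_o$ and $\mu(r_+)=m$. We set
\begin{equation}\label{eq:ansatz}
\gamma=\frac{r^{n-1}u^2}{2w(r)}\,dr^2+r^2h_r,\qquad E=\frac{q}{r^n}\,\nu,
\end{equation}
where $\nu$ is the unit vector in the direction of $\partial_r$. The metrics $h_r$ run from $r_o^{-2}g_o$ to $g_*$ as $r$ runs from $r_o$ to $r_+$, and $u$ solves a linear equation on each sphere. The energy condition is then a \emph{linear first order} inequality for $w$. It holds for $\varepsilon(\mu-m_o)$ if $\varepsilon$ is small, and this profile produces a horizon at $r_o$. For $r>r_+$ it also holds for $\mu-m$, which produces the model end. A monotone cutoff from the first profile to the second preserves the inequality if it is placed where the first one is larger, and this is the case just beyond $r_+$.

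We also simplify the choice of paths. One explicit conformal path covers Case~(1) and all cases with $n=2$, whereas \cite{CCM,CCGP} use Ricci flow for Case~(2). Apart from textbook geometry and linear elliptic theory, we quote the Uniformization Theorem and, for $n\geq3$ in Cases~(3) and~(4), theorems of Marques and of Brendle and Schoen. As in \cite{CCGP}, these serve only to connect $g_o$ to a round metric. No result on extensions, collars, or gluing is assumed.

Several ideas are taken from earlier work. Traversing a path of metrics slowly, fixing its volume form by Moser's method \cite{Moser}, and building the lapse from $L_g$ are due to Mantoulidis and Schoen \cite{MS}. The form of $E$ is that of \cite{ACC,CCGP}. Treating the lapse as the unknown in the area radius coordinate goes back to Bartnik \cite{BartnikQS}. Lee and Sormani \cite[Lemma~5.1]{LS} construct rotationally symmetric manifolds by prescribing a monotone Hawking mass, and on the round part of $M$ our inequality is the charged form of that monotonicity. A lapse with an inverse square root singularity at the horizon appears in Chau and Martens \cite{ChM1}. The outward minimizing property is proved by a calibration, as in \cite{CCGP,ChH}.

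Section~\ref{sec:prelims} fixes the definitions. Section~\ref{sec:collar} provides the paths and derives the inequality for $w$, which is solved in Section~\ref{sec:profile}. The Main Theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:bartnik} records the resulting Bartnik mass estimate.

\section{Preliminaries}\label{sec:prelims}

Throughout, $n\geq2$, $q\in\R$, $\Lambda\leq0$, and a prime denotes $\partial_r$. The formula
\begin{equation}\label{eq:rayleigh}
\lambda(g)=\inf\left\{\int_{\Sn}\left(\abs{d\varphi}_g^2+\tfrac12\scal(g)\varphi^2\right)dV_g\;:\;\int_{\Sn}\varphi^2\,dV_g=1\right\}
\end{equation}
shows that $\lambda$ is invariant under diffeomorphisms and continuous in the $C^2$ topology, and that
\[
\lambda(c^2g)=c^{-2}\lambda(g),\qquad\lambda(g)\geq\tfrac12\min\scal(g),\qquad\lambda_*\coloneqq\lambda(g_*)=\tfrac{n(n-1)}{2}.
\]

\subsection{Spatial $\Lambda$-Reissner--Nordstr\"om Manifolds}
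For $r>0$ set
\[
\mu(r)\coloneqq\frac{r^{n-1}}{2}\left(1+\frac{q^2}{r^{2(n-1)}}-\frac{2\Lambda r^2}{n(n+1)}\right),\qquad
\sigma(r)\coloneqq\frac{n(n-1)q^2}{2r^{2(n-1)}}+\Lambda r^2.
\]
The function $\sigma$ is non-increasing, and differentiation gives
\begin{equation}\label{eq:muprime}
\mu'=\frac{r^{n-2}}{n}\,(\lambda_*-\sigma).
\end{equation}
For $m\in\R$, let $p\coloneqq2r^{1-n}(\mu-m)$, and let $r_+$ be the largest positive root of $p$, or $0$ if there is none. The \emph{\RN} of mass $m$ and charge $q$ is $(r_+,\infty)\times\Sn$ with
\[
\gamma_{m,q,\Lambda}=\frac{dr^2}{p(r)}+r^2g_*,\qquad E_{m,q,\Lambda}=\frac{q\sqrt{p(r)}}{r^n}\,\partial_r.
\]
This is \eqref{eq:ansatz} with $h_r=g_*$, $u=1$, and $w=\mu-m$. The manifold is \emph{sub-extremal} if $r_+>0$ and $p'(r_+)>0$.

\begin{lemma}[Sub-Extremality]\label{lem:sub}
If $\sigma(r_o)<\lambda_*$, then $\mu'>0$ on $[r_o,\infty)$, and the \RN\ of any mass $m\geq m_o=\mu(r_o)$ is sub-extremal. If $m>m_o$, it has $r_+>r_o$.
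\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:muprime} because $\sigma$ is non-increasing. Since $\mu(r)\geq r^{n-1}/2\to\infty$, the equation $\mu=m$ has exactly one solution in $[r_o,\infty)$. This solution is $r_+$, it equals $r_o$ only if $m=m_o$, and $p'(r_+)=2r_+^{1-n}\mu'(r_+)>0$.
\end{proof}

\subsection{Electrically Charged Riemannian Manifolds}
Following \cite{CCGP}, an \emph{electrically charged Riemannian manifold} $(M,\gamma,E,\Lambda)$ consists of a smooth Riemannian manifold, a smooth vector field $E$ with $\diver_\gamma E=0$, and a constant $\Lambda\leq0$. Inequality~(i) of the Main Theorem is the \emph{Dominant Energy Condition (DEC)}. The boundary is \emph{strictly outward minimizing} if every other closed hypersurface enclosing it has larger volume.

\section{Paths and collar metrics}\label{sec:collar}

The construction uses only one property of the boundary metric.

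\begin{definition}[Deformable Metrics]
Let $a\in\R$. A metric $h$ on $\Sn$ is \emph{$a$-deformable} if it is joined to a round metric by a path, continuous in the $C^\infty$ topology, of metrics with volume $\omega_n$ and $\lambda>a$.
\end{definition}

This property is invariant under diffeomorphisms. The last metric of the path is isometric to $g_*$, so necessarily $a<\lambda_*$. An $a$-deformable metric is $b$-deformable for all $b<a$ and, by compactness of the path, for some $b>a$. The following normalization is the one used in \cite{MS,CM}.

\begin{lemma}[Normalizing Paths]\label{lem:normal}
Let $h$ be $a$-deformable and let $r_o<r_+$. Then there is a smooth family of metrics $\{h_r\}_{r\geq r_o}$ on $\Sn$ with $\lambda(h_r)>a$ such that
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $h_{r_o}$ is isometric to $h$,
\item $h_r=g_*$ for $r\geq r_+$,
\item $dV_{h_r}=dV_{g_*}$ for all $r$, and hence $\tr_{h_r}h_r'=0$.
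\end{enumerate}
\end{lemma}

\begin{proof}
Pull the path back by a fixed diffeomorphism so that it ends at $g_*$, and extend it to $\R$ by constants. Convolve it in the parameter with a narrow non-negative bump function of integral one, and rescale each metric to volume $\omega_n$. The new path is smooth and agrees with the old one outside a bounded interval. It is uniformly $C^2$-close to the old one, so it still has $\lambda>a$. After an affine change of parameter we obtain a family $k_r$ satisfying (E1) and (E2).

As the volume is constant, $\tr_{k_r}k_r'$ has mean zero with respect to $k_r$. Let $\phi_r$ be the solution of $\triangle_{k_r}\phi_r=-\frac12\tr_{k_r}k_r'$ with mean zero. It depends smoothly on $r$ and vanishes for $r\geq r_+$. Let $\Psi_r$ be the flow of $\nabla^{k_r}\phi_r$ with $\Psi_{r_+}=\operatorname{id}$. Then
\[
\partial_r\left(\Psi_r^*dV_{k_r}\right)=\Psi_r^*\left(\left(\triangle_{k_r}\phi_r+\tfrac12\tr_{k_r}k_r'\right)dV_{k_r}\right)=0,
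\]
so $h_r\coloneqq\Psi_r^*k_r$ has all the required properties.
\end{proof}

\subsection{Case $n=2$ and Conformally Round Metrics}
The conformal paths in \cite{MS,CCGP} interpolate the logarithm of the conformal factor. We interpolate the inverse metrics instead, which also preserves negative lower bounds on $\lambda$.

\begin{lemma}[Conformal Paths]\label{lem:conformal}
Let $(\Sn,h)$ have volume $\omega_n$ and be conformal to $(\Sn,g_*)$. If $a\leq0$ and $\lambda(h)>a$, then $h$ is $a$-deformable.
\end{lemma}

\begin{proof}
Consider metrics $g=\psi^{-1}g_*$ with $\psi>0$. With all unmarked operations referring to $g_*$, the conformal change formula reads
\[
\scal(g)=n(n-1)\psi+(n-1)\triangle\psi-\frac{(n-1)(n+2)}{4}\frac{\abs{d\psi}^2}{\psi}.
\]
Substitute $\varphi=\psi^{n/4}f$ in \eqref{eq:rayleigh}. The constraint becomes $\int f^2\,dV_{g_*}=1$, which does not involve $\psi$. The quantity to be minimized becomes the $g_*$-integral of
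\[
\psi\abs{df}^2+\frac n2f\langle df,d\psi\rangle+\frac{n-1}{2}(n\psi+\triangle\psi)f^2-\frac{n^2+2n-4}{16}\,\frac{\abs{d\psi}^2}{\psi}f^2.
\]
The first three terms are linear in $\psi$. The last is concave, because $n^2+2n-4>0$ and $(x,\xi)\mapsto\abs{\xi}^2/x$ is convex for $x>0$. Thus $\lambda(\psi^{-1}g_*)$ is an infimum of concave functions of $\psi$, and is itself concave.

We may assume $h=\psi_0^{-1}g_*$. For $t\in[0,1]$ let $\psi_t\coloneqq(1-t)\psi_0+t$ and $g_t\coloneqq\psi_t^{-1}g_*$. Concavity gives $\lambda(g_t)\geq(1-t)\lambda(h)+t\lambda_*>a$. Write the volume of $g_t$ as $\omega_n\rho_t^n$. Then $\rho_0=\rho_1=1$, and $\rho_t\leq1$ by convexity of $x\mapsto x^{-n/2}$. Hence $\lambda(\rho_t^{-2}g_t)>\rho_t^2a\geq a$, and $\rho_t^{-2}g_t$ is the required path.
\end{proof}

For $n=2$ the conformality assumption always holds, by the Uniformization Theorem.

\subsection{Cases $n=3$ and $n>3$}
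Here we rely on the same two results as \cite{CCGP}.

\begin{theorem}[Marques \cite{Marques}]\label{thm:marques}
The space of metrics of positive scalar curvature on $\mathbb{S}^3$ is path connected in the $C^\infty$ topology.
\end{theorem}

Pointwise $1/4$-pinching means that $0<\mathcal K(\pi_1)<4\mathcal K(\pi_2)$ for the sectional curvatures of any two planes $\pi_1,\pi_2$ at the same point.

\begin{theorem}[Brendle--Schoen \cite{BS,BS2}]\label{thm:BS}
Let $g(t)$, $t\in[0,T)$, be the maximal Ricci flow starting from a pointwise $1/4$-pinched metric on a closed manifold of dimension $n\geq4$. Then $T<\infty$, and $g(t)/(2(n-1)(T-t))$ converges in $C^\infty$ to a metric of constant sectional curvature $1$ as $t\to T$.
\end{theorem}

\begin{corollary}[Existence of Paths]\label{cor:paths}
In Cases~(1), (3), and~(4) of the Main Theorem, $r_o^{-2}g_o$ is $0$-deformable.
\end{corollary}

\begin{proof}
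Recall that $\scal>0$ implies $\lambda>0$. Lemma~\ref{lem:conformal} therefore covers Case~(1), and Case~(3) for $n=2$. Otherwise, Theorem~\ref{thm:marques} or~\ref{thm:BS} gives a continuous path with $\scal>0$ from a multiple of $g_o$ to a round metric, since Ricci flow preserves $\scal>0$. Rescale each metric of the path to volume $\omega_n$.
\end{proof}

\subsection{The Dominant Energy Condition as a Linear Inequality}\label{sec:linear}
We first compute the geometry of \eqref{eq:ansatz} for an arbitrary lapse $N$.

\begin{lemma}[Mean Curvature, Electric Field, Scalar Curvature]\label{lem:geometry}
Let $\gamma=N^2dr^2+r^2h_r$ on $(r_o,\infty)\times\Sn$, where $N$ is smooth and positive and $h_r$ satisfies \textup{(E3)}. Let $\nu=N^{-1}\partial_r$. Then $\Sigma_r\coloneqq\{r\}\times\Sn$ has mean curvature $H=n/(rN)$, the field $r^{-n}\nu$ is divergence-free, and
\begin{equation}\label{eq:scal}
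\scal(\gamma)=\frac{2}{r^2}\frac{L_{h_r}N}{N}-\frac{n}{r^n}\left(\frac{r^{n-1}}{N^2}\right)'-\frac{\abs{h_r'}_{h_r}^2}{4N^2}.
\end{equation}
\end{lemma}

\begin{proof}
Contracting $r^{-n}\nu$ into $dV_\gamma=Nr^n\,dr\wedge dV_{g_*}$ gives the closed form $dV_{g_*}$, so this field is divergence-free. The second fundamental form of $\Sigma_r$ is $A=N^{-1}(rh_r+\frac12r^2h_r')$. As $h_r'$ is trace-free,
\[
H=\frac{n}{rN},\qquad\abs{A}^2=\frac{n}{r^2N^2}+\frac{\abs{h_r'}_{h_r}^2}{4N^2},\qquad-\frac{2H'}{N}=\frac{2n}{r^2N^2}-\frac nr\left(\frac1{N^2}\right)'.
\]
The Gauss equation and the variation formula for the mean curvature are
\begin{align*}
\scal(\gamma)&=\scal(\Sigma_r)+2\Ric(\nu,\nu)+\abs{A}^2-H^2,\\
H'&=-\triangle_{\Sigma_r}N-\big(\abs{A}^2+\Ric(\nu,\nu)\big)N.
\end{align*}
Eliminating $\Ric(\nu,\nu)$ gives
\[
\scal(\gamma)=\frac{2}{r^2}\frac{L_{h_r}N}{N}-\frac{2H'}{N}-\abs{A}^2-H^2,
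\]
and inserting the three expressions above yields \eqref{eq:scal}.
\end{proof}

From here to the end of Section~\ref{sec:profile}, assume that
\begin{equation}\tag{D}\label{eq:D}
r_o^{-2}g_o\text{ is $\sigma(r_o)$-deformable}\qquad\text{and}\qquad m>m_o.
\end{equation}
Then $\sigma(r_o)<\lambda_*$, so Lemma~\ref{lem:sub} gives $\mu'>0$ on $[r_o,\infty)$ and $r_+>r_o$, where $\mu(r_+)=m$. Fix a family $h_r$ as in Lemma~\ref{lem:normal} for these two radii, $h=r_o^{-2}g_o$, and $a=\sigma(r_o)$.

\begin{lemma}[Linear Form of the DEC]\label{lem:linear}
There is a smooth function $u>0$ on $[r_o,\infty)\times\Sn$, equal to $1$ for $r\geq r_+$, with the following property. For any smooth $w\colon(r_o,\infty)\to(0,\infty)$, the pair $(\gamma,E)$ in \eqref{eq:ansatz} satisfies the DEC if and only if
\begin{equation}\label{eq:linear}
P[w]\coloneqq\left(\frac{w}{u^2}\right)'+\frac{r\abs{h_r'}_{h_r}^2}{4nu^2}\,w\;\leq\;\frac{\mu'}{u}.
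\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda(h_r)>\sigma(r_o)\geq\sigma(r)$, the operator $L_{h_r}-\sigma(r)$ is positive definite. Hence
\begin{equation}\label{eq:u}
\big(L_{h_r}-\sigma(r)\big)u=\lambda_*-\sigma(r)
\end{equation}
has a unique solution $u(r,\cdot)$ for each $r\geq r_o$. It is smooth in all variables, because the operators are elliptic, invertible, and smooth in $r$. By uniqueness and (E2), $u=1$ for $r\geq r_+$.

The right-hand side of \eqref{eq:u} is positive. Testing with $\min\{u,0\}$ and using positive definiteness therefore shows $u\geq0$. A zero of $u$ would be a minimum, where the left-hand side equals $-\triangle_{h_r}u\leq0$. Thus $u>0$.

Now take $N^2=r^{n-1}u^2/(2w)$ in \eqref{eq:scal}. On each sphere $N$ is a constant multiple of $u$, and $2\Lambda+n(n-1)\abs{E}_\gamma^2=2\sigma/r^2$. By \eqref{eq:u} and then \eqref{eq:muprime},
\begin{align*}
\scal(\gamma)-2\Lambda-n(n-1)\abs{E}_\gamma^2
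&=\frac{2(\lambda_*-\sigma)}{r^2u}-\frac{2n}{r^n}\left(\frac{w}{u^2}\right)'-\frac{w\abs{h_r'}_{h_r}^2}{2r^{n-1}u^2}\\
&=\frac{2n}{r^n}\left(\frac{\mu'}{u}-P[w]\right).\qedhere
\end{align*}
\end{proof}

\begin{remark}[Hawking Mass]
For $r\geq r_+$, inequality \eqref{eq:linear} is simply $w'\leq\mu'$. In this region $\mu-w$ is the generalized Hawking mass of $\Sigma_r$ in the sense of \cite{CCGP}.
\end{remark}

\section{The radial profile}\label{sec:profile}

The next lemma takes the place of the collar mass estimates and of the gluing and bending results of \cite{CCGP}.

\begin{lemma}[Profile Lemma]\label{lem:profile}
There are $r_C>r_+$ and a smooth solution $w\colon[r_o,\infty)\to\R$ of \eqref{eq:linear} such that $w(r_o)=0$, $w'(r_o)>0$, $w>0$ on $(r_o,\infty)$, and $w=\mu-m$ on $[r_C,\infty)$.
\end{lemma}

\begin{proof}
On the compact set $[r_o,r_+]\times\Sn$, the function $P[\mu-m_o]$ is bounded and $\mu'/u$ has a positive minimum. Fix $\varepsilon\in(0,1)$ with $\varepsilon P[\mu-m_o]\leq\mu'/u$ there, and set
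\[
w_1\coloneqq\varepsilon(\mu-m_o),\qquad w_2\coloneqq\mu-m.
\]
Since $w_1(r_+)>0=w_2(r_+)$, there is $r_C>r_+$ with $w_1\geq w_2$ on $[r_+,r_C]$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ for $r\leq r_+$ and $\chi=1$ for $r\geq r_C$. Define
\[
w\coloneqq(1-\chi)w_1+\chi w_2.
\]
For $r\leq r_+$ we have $w=w_1$, and \eqref{eq:linear} holds by the choice of $\varepsilon$ and the linearity of $P$. For $r\geq r_+$ we have $u=1$ and $h_r'=0$, and \eqref{eq:linear} holds because
\[
\mu'-w'=(1-\chi)(1-\varepsilon)\mu'+\chi'\,(w_1-w_2)\geq0.
\]
Finally, $w_1(r_o)=0$, $w_1'>0$, and $w_2>0$ on $(r_+,\infty)$, which gives the other claims.
\end{proof}

\section{Main Results}\label{sec:main}

\begin{theorem}[Extensions of Deformable Metrics]\label{thm:extension}
Let $g_o$ be a metric on $\Sn$ of volume $\omega_nr_o^n$, and let $\Lambda\leq0$ and $q,m\in\R$ satisfy \eqref{eq:D}. Then there is an electrically charged Riemannian manifold, complete up to its boundary, with Properties \textup{(i)--(iii)} of the Main Theorem. Its boundary is totally geodesic, and its interior is foliated by strictly mean convex spheres.
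\end{theorem}

\begin{proof}
Define $\gamma$ and $E$ on $(r_o,\infty)\times\Sn$ by \eqref{eq:ansatz}, with $h_r$ and $u$ from Section~\ref{sec:linear} and $w$ from Lemma~\ref{lem:profile}. By Lemma~\ref{lem:geometry}, $E$ is divergence-free and the spheres $\Sigma_r$ are strictly mean convex. By Lemma~\ref{lem:linear}, the DEC holds.

\emph{The boundary.} Write $w=(r-r_o)\widetilde w$, where $\widetilde w$ is smooth and positive on $[r_o,\infty)$. The substitution $r=r_o+s^2$ gives
\[
\gamma=\frac{2r^{n-1}u^2}{\widetilde w}\,ds^2+r^2h_r,
\]
which is a smooth metric on $M\coloneqq\{s\geq0\}\times\Sn$. The unit field $\nu$ in the direction of $\partial_s$ is smooth on $M$, hence so is $E$. The DEC and $\diver_\gamma E=0$ extend to $\partial M$ by continuity, which proves~(i). The boundary metric $r_o^2h_{r_o}$ is isometric to $g_o$. Since $\partial_s(r^2h_r)=2s\,(r^2h_r)'$ vanishes at $s=0$, the boundary is totally geodesic.

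\emph{The outward minimizing property.} Let $\Sigma$ enclose $\partial M$ and have outward unit normal $\nu_\Sigma$. The Divergence Theorem for $r^{-n}\nu$ gives
\[
\abs{\partial M}=\int_\Sigma\left(\frac{r_o}{r}\right)^n\gamma(\nu,\nu_\Sigma)\,dV_\Sigma\leq\abs{\Sigma}.
\]
Equality forces $r=r_o$ on $\Sigma$, that is, $\Sigma=\partial M$. This completes the proof of~(ii).

\emph{The end.} Outside the compact set $\{r\leq r_C\}$ we have $h_r=g_*$, $u=1$, and $w=\mu-m$, so $(\gamma,E)=(\gamma_{m,q,\Lambda},E_{m,q,\Lambda})$ there. Together with Lemma~\ref{lem:sub}, this proves~(iii). As $p(r)=O(r^2)$, the integral $\int_{r_C}^\infty p^{-1/2}\,dr$ diverges, so $M$ is complete up to its boundary.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{thm:extension}, it suffices to choose $\kappa$ so that \eqref{eq:C} makes $h\coloneqq r_o^{-2}g_o$ a $\sigma(r_o)$-deformable metric.

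In Cases~(1), (3), and~(4), $h$ is $0$-deformable by Corollary~\ref{cor:paths}. It is therefore $\kappa r_o^2$-deformable for all small $\kappa>0$. Any such $\kappa$ is less than $\lambda(g_o)$, and in Cases~(3) and~(4) we take it so small that also $2\kappa<\min\scal(g_o)$. Condition \eqref{eq:C} says exactly that $\sigma(r_o)<\kappa r_o^2$, so $h$ is $\sigma(r_o)$-deformable.

In Case~(2) we have $\lambda(g_o)\geq\min K(g_o)>-\tau$. Take any $\kappa\in[0,\tau]$ with $\lambda(g_o)>-\kappa$. By Lemma~\ref{lem:conformal}, $h$ is $(-\kappa r_o^2)$-deformable. Condition \eqref{eq:C} says exactly that $\sigma(r_o)<-\kappa r_o^2$, so again $h$ is $\sigma(r_o)$-deformable.
\end{proof}

\begin{remark}[Range of Parameters]
In the proof in \cite{CCGP}, $\kappa$ (or $-\kappa$ in Case~(2)) is a strict lower bound for $\lambda$ or for $\frac12\scal$ along a volume preserving path from $g_o$ to a round metric. For any such path and bound, \eqref{eq:C} and $m>m_o$ imply \eqref{eq:D}. Theorem~\ref{thm:extension} thus covers every choice of $g_o,q,\Lambda,m$ reached by that proof.
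\end{remark}

\begin{remark}[Further Boundary Metrics]
By Lemma~\ref{lem:conformal}, Theorem~\ref{thm:extension} applies in every dimension to conformally round metrics with $\lambda(g_o)>\Lambda+\frac12n(n-1)q^2r_o^{-2n}$, provided the right-hand side is non-positive. For $n=2$ and $q=0$, extensions under a negative lower bound on $\lambda(g_o)$ were obtained by Cheng, Lee, and Tam \cite{CLT} using Ricci flow.
\end{remark}

\section{Application to the Generalized Bartnik Mass}\label{sec:bartnik}

For a horizon of volume $\omega_nr_o^n$, the Riemannian Penrose Inequality with charge and cosmological constant conjectured in \cite{CCGP} reads $\mu(r_o)\leq m$. For the extensions above this is $m_o\leq m$, so they come arbitrarily close to equality.

Let $\mathcal A$ be the class of electrically charged Riemannian manifolds with Properties (i) and~(ii) and total charge $q$ that are asymptotically Euclidean if $\Lambda=0$, and asymptotically hyperbolic of radius $\sqrt{-n(n+1)/(2\Lambda)}$ if $\Lambda<0$. The generalized Bartnik mass $\mathcal B$ of the data $(\Sn,g_o,H_o=0,q,\Lambda)$ is defined in \cite{CCGP} as the infimum of the total mass over $\mathcal A$. The generalized Hawking mass of these data is $m_o$. We recover the second theorem of that paper.

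\begin{corollary}[Generalized Bartnik Mass Estimate \cite{CCGP}]
Let $g_o$, $q$, and $\Lambda$ be as in the Main Theorem. Then $\mathcal A\neq\emptyset$ and $\mathcal B\leq m_o$, and the \RN\ with parameters $m_o,q,\Lambda$ is sub-extremal.
\end{corollary}

\begin{proof}
For each $m>m_o$, the extension constructed above lies in $\mathcal A$ and has total mass $m$, by~(iii). Since $\sigma(r_o)<\lambda_*$, the last claim is Lemma~\ref{lem:sub} with $m=m_o$.
\end{proof}

\end{document}
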